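\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Instability of Peak-and-Ring Parametric Solitons at Any Mismatch and for Any Number of Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every cylindrically symmetric solitary wave in a bulk quadratic medium which consists of a central peak and one or more rings is linearly and orbitally unstable. At any phase mismatch it has a symmetry-breaking mode with a real growth rate, and the number of unstable azimuthal indices grows at least linearly with the number of rings. Near the cutoff at negative mismatch we prove that all unstable eigenvalues are real, that a wave with $n$ rings has at least $n$ unstable symmetry-preserving modes, and that one of these grows faster than every symmetry-breaking mode. Its growth rate is found asymptotically.
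\end{abstract}

\maketitle

A self-trapped beam can be observed over long distances only if it survives small perturbations. For the ground-state solitons of quadratic media \cite{Karamzin,Review} this question is well understood. Their stability is governed by the Vakhitov--Kolokolov criterion \cite{VK,PBK}, and their existence \cite{ZZS}, uniqueness and nondegeneracy \cite{ChenWang} have been proved for all admissible mismatches.

The same media support higher-order solitons, in which rings surround a central peak \cite{He}. Skryabin and Firth \cite{SF} computed the spectra of the one- and two-ring solutions and simulated their propagation. They found a symmetry-breaking instability, leading to filamentation. At sufficiently negative mismatch it was overtaken by a symmetry-preserving instability, leading to coalescence of the rings with the peak. To our knowledge neither finding has been proved, even for one ring. The closest rigorous results concern multipulses in one dimension \cite{Yew} and certain excited states of scalar nonlinear Schr\"odinger equations \cite{GJ,Mizumachi}. The criterion of Grillakis and Jones \cite{GJ} gives a real unstable eigenvalue when two self-adjoint operators have different numbers of negative directions. In quadratic media, however, these are matrix operators whose coupling changes sign from ring to ring, so that Sturm theory does not supply the numbers.

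The purpose of this paper is to prove both findings for every solution with any number of rings, and to prove the first at every mismatch. We do not assume that the solutions are unique or nondegenerate, and we use no numerical input.

We take the model of Ref.~\cite{SF}, which describes type I interaction without walk-off:
\begin{align*}
i\partial_zE_1+\tfrac12\Delta E_1+E_1^*E_2&=0,\\
i\partial_zE_2+\tfrac14\Delta E_2-\beta E_2+\tfrac12E_1^2&=0 .
\end{align*}
Here $\Delta$ is the Laplacian in the transverse plane and $\beta$ is the mismatch. For a wave number shift $\kappa>\max(0,-\beta/2)$ we put $E_1=\kappa\psi_1e^{i\kappa z}/\sqrt2$, $E_2=\kappa\psi_2e^{2i\kappa z}$, $\zeta=\kappa z$, and multiply the transverse coordinates by $\sqrt{2\kappa}$. Then
\begin{equation}
\begin{split}
i\partial_\zeta\psi_1+\Delta\psi_1-\psi_1+\psi_1^*\psi_2&=0,\\
2i\partial_\zeta\psi_2+\Delta\psi_2-\alpha\psi_2+\tfrac12\psi_1^2&=0,
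\end{split}\label{model}
\end{equation}
where $\alpha=4+2\beta/\kappa>0$. The cutoff corresponds to $\alpha\to0$. An \emph{$n$-ring soliton} is a real stationary solution $(u(r),v(r))$, with both components in the Sobolev space $\mathsf H^1(\mathbb R^2)$, such that $u$ has exactly $n$ zeros. By standard elliptic estimates it is smooth and decays exponentially together with its derivatives.

We write $\av F=\int_0^\infty F\,r\,dr$, and $L[\cdot]$ for the quadratic form of an operator $L$. With $\Delta_J=\partial_r^2+r^{-1}\partial_r-J^2/r^2$, let
\[
H_J=-\Delta_J+1-v,\quad M_J=-\Delta_J+\alpha,\quad G_J=M_J^{-1}.
\]
The kernel of $G_J$ is $G_J(r,r')=I_J(sr_<)K_J(sr_>)>0$, where $s=\sqrt\alpha$ and $I_J,K_J$ are the modified Bessel functions. The stationary equations take the familiar nonlocal form \cite{Nikolov}
\[
H_0u=0,\qquad v=\tfrac12G_0u^2>0 .
\]
Put $m=\av{u^2}$, $\nu=\av{v^2}$ and $Z=\av{u^2v}$. The derivative of $r^2(u'^2+v'^2-u^2-\alpha v^2+u^2v)$ is $2r(u^2v-u^2-\alpha v^2)$. Integrating it gives the first of the identities
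\begin{equation}
Z=m+\alpha\nu,\qquad M_0[v]=Z/2 .\label{poh}
\end{equation}
In particular $2\alpha\nu\le Z$ and $m<Z\le2m$.

Infinitely many radial solutions are known to exist \cite{ZZS}. One with any prescribed $n$ and $\alpha$ can be obtained from an eigenvalue optimisation of the type introduced by Keller \cite{Keller}. Minimise $M_0[v]$ over radial $v\in\mathsf H^1$ for which the $(n+1)$th min-max value of $H_0$ is nonpositive. Deep and wide wells satisfy this constraint. The min-max value is continuous in $v\in L^3$, and radial $\mathsf H^1$ is compactly embedded in $L^3$ \cite{Strauss}, so a minimiser $v\ne0$ exists. For it the value is zero, since otherwise $v$ could be multiplied by a number smaller than one. It is then a simple isolated eigenvalue, with eigenfunction $\phi$, and the Lagrange rule gives $M_0v=c\phi^2$. Here $c>0$, because $M_0[v]=c\av{\phi'^2+\phi^2}$. By Sturm's theorem $\phi$ has $n$ zeros, so $(\sqrt{2c}\,\phi,v)$ is an $n$-ring soliton.

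To examine stability we separate the real and imaginary parts of a small perturbation and take them in the form $X(r)e^{\lambda\zeta}\cos J\theta$ and $Y(r)e^{\lambda\zeta}\cos J\theta$, with $J=0,1,\dots$. This gives
\begin{equation}
\lambda\Sigma X=L_J^-Y,\qquad\lambda\Sigma Y=-L_J^+X,\label{eig}
\end{equation}
where $\Sigma={\rm diag}(1,2)$ and
\[
L_J^+=\begin{pmatrix}H_J&-u\\-u&M_J\end{pmatrix},\quad
L_J^-=\begin{pmatrix}H_J+2v&-u\\-u&M_J\end{pmatrix}.
\]
The essential spectra of $L_J^\pm$ begin at $\min(1,\alpha)$. Phase symmetry gives the null vector $(u,2v)$ of $L_0^-$. We call an eigenvalue unstable if ${\rm Re}\,\lambda>0$. Our results are as follows.

\medskip
(A) \emph{For every $\alpha>0$ and every $n$-ring soliton with $n\ge1$ there is an integer $N\ge1$ with the following properties. There are no unstable eigenvalues with $J>N$. For $J=N$, and for each $J$ with $(N+1)/\sqrt3\le J\le N$, unstable eigenvalues exist and all of them are real. Moreover,}
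\begin{equation}
(N+1)^2\ge\frac{2\alpha\,n^2}{9(\alpha+4)}-3 .\label{Nn}
\end{equation}

(B) \emph{Every such soliton is orbitally unstable. There are initial data arbitrarily close to it in $\mathsf H^2$ whose solutions reach a fixed positive $L^2$ distance from the set of its translates and phase rotations.}

(C) \emph{For every $n\ge1$ there are $\alpha_n,c_n>0$ such that the following holds for all $n$-ring solitons with $\alpha<\alpha_n$. All unstable eigenvalues are real, and at least $n$ of them, counted with multiplicity, have $J=0$. If $\lambda_0$ is the largest of these, then no unstable eigenvalue with $J\ge1$ exceeds $(1-c_n)\lambda_0$. Finally, with $-e_0$ the lowest eigenvalue of $H_0$,}
\begin{equation}
c_n\le\lambda_0^2\,|\ln\alpha|\le\frac1{c_n},\qquad
\lim_{\alpha\to0}\frac{\lambda_0^2}{2e_0}=1 .\label{rate}
\end{equation}
\medskip

We shall use a standard counting rule \cite{VK,GJ}, which we derive in the form needed. Suppose that $L_J^-\ge0$, and call $X$ admissible if $\Sigma X\perp\ker L_J^-$. On admissible vectors
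\begin{equation}
W[X]=\sup_Y\big(2\av{\Sigma X\cdot Y}-L_J^-[Y]\big)\label{W}
\end{equation}
is the bounded positive form of $\Sigma(L_J^-)^{-1}\Sigma$. Eliminating $Y$ from (\ref{eig}) shows that $\lambda\ne0$ is an eigenvalue exactly when $L_J^++\lambda^2W$, restricted to admissible vectors, has a null vector. Hence $\lambda^2=-L_J^+[X]/W[X]$ is real. For $\lambda>0$ the discrete eigenvalues of this restricted form increase continuously and strictly with $\lambda$. Taking $Y=X/\lambda$ in (\ref{W}) gives $L_J^++\lambda^2W\ge2\lambda-2\max v$, so each negative eigenvalue crosses zero exactly once. Thus, \emph{if $L_J^-\ge0$, the unstable eigenvalues with index $J$ are real, and their number is the number of admissible negative directions of $L_J^+$}. The largest is given by
\begin{equation}
\lambda_J^2=\max_{X\ {\rm admissible}}\frac{-L_J^+[X]}{W[X]} .\label{ray}
\end{equation}

We also need the identity
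\begin{multline}
\av{u^2G_Jf^2}-\av{ufG_J(uf)}\\
=\tfrac12\iint G_J(r,r')\,[u(r')f(r)-u(r)f(r')]^2\,r\,dr\,r'dr' .\label{ker}
\end{multline}
Since $M_0[g]-2\av{ufg}\ge-\av{ufG_0(uf)}$ and $G_0u^2=2v$, the form
\begin{equation}
D[f,g]=M_0[g]-2\av{ufg}+2\av{vf^2}\label{D}
\end{equation}
is bounded below by (\ref{ker}) with $J=0$. In particular $D\ge0$.

We begin with symmetry-preserving perturbations near the cutoff. Fix $n\ge1$ and let $\alpha\to0$. The positive constants $c,C$ and the terms $o(1)$ may depend on $n$, but not on the particular soliton. Put $\delta=\max v-1$, which is positive because $Z>m$. We first show that
\begin{equation}
\delta\to0,\qquad m\le C\delta .\label{small}
\end{equation}

Let $\mu(r)=\int_0^ru^2\,r\,dr$. The kernel of $G_0$ shows that $v/I_0(sr)$ is nonincreasing, that $v/K_0(sr)$ is nondecreasing, and that
\begin{equation}
\tfrac12K_0(sr)\mu(r)\le v(r)\le\tfrac12mI_0(sr)K_0(sr).\label{two}
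\end{equation}
The equation for $v$ also gives $-rv'\le\mu/2$. If $v\ge1+k^2$ on an interval of length $\ell$, Sturm comparison for $\sqrt r\,u$, which has only $n$ positive zeros, gives $k\ell\le\pi(n+1)$. Applying this to $[r-\ell,r]$ and using the monotonicity of $v/I_0$, we get
\begin{equation}
v(r)\le\frac{I_0(sr)}{I_0(sr-s\ell)}\Big(1+\frac C{\ell^2}\Big),\qquad0<\ell\le r .\label{sturm}
\end{equation}
The first factor is at most $e^{s\ell}$. So for fixed $\ell$ we have $v\le1+C/\ell^2+o(1)$ on $r\ge\ell$, and then $\mu(2\ell)\to0$ by (\ref{two}). On the disc $r<2\ell$ we have $v\le v(2\ell)+\frac12\mu(2\ell)\ln(2\ell/r)$, so $v$ is bounded in $L^2$ there. The interior estimate for $-\Delta u=(v-1)u$ now gives $\sup_{r\le\ell}u^2\le C_\ell\,\mu(2\ell)\to0$. Using $-rv'\le\mu/2$ again, $v\le v(\ell)+o(1)$ on $r\le\ell$. As $\ell$ is arbitrary, $\delta\to0$.

The two monotonicity properties say that $v(r')\ge v(r)G_0(r,r')/G_0(r,r)$. Keeping only $r'>r$ in the integral $G_0v$, we find $\alpha G_0v\ge\gamma(sr)v$, where
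\[
\gamma(t)=\frac{I_0(t)}{K_0(t)}\int_t^\infty K_0^2(\tau)\,\tau\,d\tau\ge\frac c{1+K_0(t)} .
\]
The inequality holds because $\gamma>0$, $\gamma K_0\to\frac12$ as $t\to0$, and $\gamma\to\frac14$ as $t\to\infty$. By (\ref{poh}), $\alpha\nu=\av{(v-1)u^2}\le\delta m$. Also $\av{u^2K_0(sr)}=2v(0)$, so that $\av{u^2vK_0(sr)}\le8$ once $\delta\le1$. The Schwarz inequality then gives
\[
2\delta m\ge2\alpha\nu=\alpha\av{u^2G_0v}\ge\frac{cZ^2}{Z+8}\ge\frac{cm^2}{m+8},
\]
which completes the proof of (\ref{small}).

For $sr\ge\delta$, Eq.~(\ref{two}) now gives $v\le C\delta|\ln\delta|=o(1)$. For $sr\le\delta$ we have $I_0(sr)\le1+\delta^2$. Combining these two ranges, we obtain from (\ref{sturm}) with $\ell=r$, from the monotonicity of $v/I_0$, and from (\ref{two}), respectively,
\begin{gather}
v(r)\le1+\delta^2+C/r^2,\label{tail}\\
v(r')\ge\frac{v(r)}{1+\delta^2}\quad\text{if $r'\le r$ and $v(r)\ge1$},\label{mono}\\
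\chi(r):=\min\{1,\tfrac12mK_0(sr)\}\ge v(r)-o(1),\label{chi}
\end{gather}
uniformly in $r$.

Note that $G_0(r,r')\ge K_0(sr_>)\ge(2/m)\chi(r)\chi(r')$. Inserting this in (\ref{ker}) gives
\[
D[f,g]\ge\frac2m\big(\av{\chi u^2}\av{\chi f^2}-\av{\chi uf}^2\big).
\]
By (\ref{chi}) and $Z>m$ we have $\av{\chi u^2}\ge(1-o(1))m$. Since $L_0^-[f,g]=H_0[f]+D[f,g]$, it follows that
\begin{equation}
L_0^-[f,g]\ge\av{(1+v-o(1))f^2}\quad\text{if }\av{\chi uf}=0 .\label{coer}
\end{equation}
Also $L_0^-[0,g]>0$ for $g\ne0$. Any pair can be made to satisfy $\av{\chi uf}=0$ by adding a multiple of the null vector $(u,2v)$. Therefore, for small $\alpha$, $L_0^-\ge0$ with kernel spanned by $(u,2v)$, and $L_J^->0$ for $J\ge1$. By the counting rule all unstable eigenvalues are real. The operator $H_0$ has $n$ negative eigenvalues, and their eigenfunctions are orthogonal to $u$. For $f\neq0$ in their span the vector $(f,0)$ is admissible and $L_0^+[f,0]=H_0[f]<0$. This gives the $n$ symmetry-preserving modes in (C), without any reference to the Vakhitov--Kolokolov slope.

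We turn to symmetry-breaking perturbations, with $\alpha>0$ now arbitrary. The proof of (A) rests on three facts:

\smallskip
(i) \emph{if $n\ge1$, then $L_1^+$ has a negative direction};

(ii) \emph{if $L_{J'}^+\ge0$ and $3J^2\ge J'^2>0$, then $L_J^->0$};

(iii) \emph{if $L_2^+\ge0$, then $L_1^->0$}.
\smallskip

\noindent
Indeed, $L_J^+$ increases with $J$, and it is nonnegative for large $J$ because $r^2(v+|u|)$ is bounded. Let $N$ be the largest index for which $L_N^+$ has a negative direction. By (i), $N\ge1$. By (ii) with $J'=N+1$, we have $L_J^->0$ for all $J\ge(N+1)/\sqrt3$. This range includes $J=N$ when $N\ge2$, and (iii) covers $J=N=1$. The counting rule then gives all of (A) except (\ref{Nn}).

For the ground state $L_1^+\ge0$ \cite{ChenWang}, so it is in (i) that the rings must enter. Differentiating the stationary equations gives $H_1u'=uv'$ and $v'=G_1(uu')$. With $I=I_1(sr)$ and $K=K_1(sr)$ the second equation reads $v'=Ka+Ib$, where
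\[
a(r)=\int_0^rIuu'\,r\,dr,\qquad b(r)=\int_r^\infty Kuu'\,r\,dr .
\]
Let $R>0$ be any zero of $u'$; one exists because $u$ has a zero and decays. Take $f=u'$ for $r<R$ and $f=0$ for $r>R$, and put $g=G_1(uf)$. Then
\begin{equation}
L_1^+[f,g]=\av{uf\,G_1(uu'-uf)}=a(R)\,b(R).\label{ab}
\end{equation}
We show that $R$ can be chosen so that $a(R)>0>b(R)$.

Suppose first that $a\le0$ everywhere. Then $(v'/I)'=(K/I)'a\ge0$. Since $v'/I\to0$ at infinity, $v'\le0$. At a zero $R$ of $u'$ we have $\int_R^\infty[u'^2+(1-v)u^2]\,r\,dr=0$. Hence $v>1$ somewhere beyond $R$, and so on all of $[0,R]$. Using $(ru')'=-r(v-1)u$ and integrating by parts,
\[
a(R)=\frac12\int_0^R(ru')^2\Big(\frac I{r(v-1)}\Big)'dr>0,
\]
because $I/r$ is strictly increasing. This is a contradiction.

Thus $a$ is positive somewhere. As $a(0)=0$, there is a point $r_*$ at which $a>0$ and $a'>0$, so that $(u^2)'(r_*)>0$. Let $R$ be a point at which $u^2$ attains its maximum over $[r_*,\infty)$. Then $R>r_*$, $u'(R)=0$, and $P=(u(R)^2-u^2)/2\ge0$ on $[r_*,\infty)$. Since $uu'=-P'$, $(rI)'>0$ and $(rK)'<0$,
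\begin{align*}
a(R)&=a(r_*)+(rIP)(r_*)+\int_{r_*}^R(rI)'P\,dr>0,\\
b(R)&=\int_R^\infty(rK)'P\,dr<0 .
\end{align*}
With (\ref{ab}) this proves (i).

Fact (ii) follows from $D\ge0$ and the identity
\begin{multline*}
3L_J^-[f,g]=L_{J'}^+[f,g]+2D[f,g]+2\av{f'^2+f^2}\\
+(3J^2-J'^2)\av{(f^2+g^2)/r^2}.
\end{multline*}
The right side is positive for $f\ne0$, and $D[0,g]>0$ for $g\ne0$.

For $J=1$, $J'=2$ the last term has the wrong sign, and (iii) needs a different argument. We show that positivity of $L^+_2$ bounds $Z$ from above, while failure of positivity of $L^-_1$ would force $Z$ beyond that bound.

Suppose that $L_J^+\ge0$ for some $J\ge1$, and put $q=\av{r^2u^2v}$ and $p=\av{r^2u^2}/m$. The stationary equations give
\[
H_J[ru]=(J^2+1)m,\qquad M_J[rv]=(J^2+1)\nu+q/2 .
\]
Hence $L_J^+[ru,trv]\ge0$ means that $t(4-t)q\le2(J^2+1)(m+t^2\nu)$. Choose $t=4\omega/(1+\omega)$ with $\omega>0$, and write $\Omega=(1+\omega)^2/\omega\ge4$. Since $\alpha\nu\le m$,
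\[
\alpha q/m\le\tfrac18(J^2+1)(\alpha\Omega+16\omega).
\]
The identity $H_0[ru]=m$ gives $p\le1+q/m$. Next, the function $F=\max(3p-r^2,0)$ has $M_0[F]=9p^2(1+\alpha p/2)$, and by (\ref{poh})
\[
2pm\le\av{u^2F}=2\av{v'F'+\alpha vF}\le\sqrt{2Z\,M_0[F]} .
\]
As $Z\le2m$, we obtain $Z\le18+9\alpha p$. Altogether, $L_J^+\ge0$ implies that for every $\omega>0$
\begin{equation}
Z\le18+9\alpha+\tfrac98(J^2+1)(\alpha\Omega+16\omega).\label{up}
\end{equation}

Now assume that $L_2^+\ge0$, but that $L_1^-[f,g]\le0$ for a nonzero pair. Then $f\ne0$, and we may replace $g$ by its minimising value $G_1(uf)$. Put $\xi=\av{f'^2}$, $\eta=\av{f^2}$, $A=\av{f^2/r^2}$, $B=\av{g^2/r^2}$ and $S=\av{ufg}=M_1[g]$. Then
\begin{align*}
L_1^-[f,g]&=\xi+\eta+A+\av{vf^2}-S\le0,\\
D[f,g]&=2\av{vf^2}-S-B\ge0,\\
L_2^+[f,0.9g]&=\xi+\eta+4A-\av{vf^2}\\
&\quad-0.99S+2.43B\ge0 .
\end{align*}
Adding these with weights $-4$, $5/2$ and $1$ gives $3(\xi+\eta)\le0.51S-0.07B$. In particular
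\begin{equation}
S^2\ge32(\xi+\eta)^2 .\label{S}
\end{equation}
Let $h=G_1f^2$ and $T=\av{f^2h}=M_1[h]$. By (\ref{ker}) and (\ref{poh}),
\begin{equation}
S\le\av{u^2h}=2\av{v'h'+\alpha vh}\le\sqrt{2ZT}.\label{ST}
\end{equation}
To bound $T$ we use two elementary inequalities. The first is
\[
\max h^2\le\int_0^\infty|hh'|\,dr\le\tfrac12\av{h'^2+h^2/r^2}.
\]
The second is Ladyzhenskaya's inequality. Writing $j=|(f^2)'|$, so that $f^2(r)\le\int_r^\infty j$, we have
\[
\av{f^4}\le\tfrac12\iint r_<^2\,j(r)j(r')\,dr\,dr'\le\tfrac12\av j^2\le2\xi\eta .
\]
Since $T\le\eta\max h$ and $T^2\le\av{f^4}\av{h^2}$, it follows that
\[
T=M_1[h]\ge T^2\Big(\frac2{\eta^2}+\frac\alpha{2\xi\eta}\Big).
\]
Combining this with (\ref{S}) and (\ref{ST}), and setting $\omega=\xi/\eta$, we find
\[
Z\ge32(1+\omega)^2+8\alpha\Omega .
\]
But (\ref{up}) with $J=2$, the same $\omega$, and $9\alpha\le\frac94\alpha\Omega$ gives
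\[
Z\le18+90\omega+\tfrac{63}8\alpha\Omega .
\]
These two bounds are incompatible, because $32\omega^2-26\omega+14>0$ for all $\omega$. This proves (iii).

To decide which instability dominates near the cutoff, we return to the limit $\alpha\to0$ at fixed $n$. Let $e_J=\max(0,-\inf{\rm spec}\,H_J)$. These numbers do not increase with $J$, and $e_0\le\delta$. We show first that they control the growth rates, and then that $e_0$ is separated from the others.

Let $\phi$ be the normalised ground state of $H_0$. The vector $X=(\phi,0)$ is admissible, and $L_0^+[X]=-e_0$. In (\ref{W}) we may add a multiple of $(u,2v)$ to $Y$, so (\ref{coer}) gives $W[X]\le\av{\phi^2/(1+v)}+o(1)$. Now $2/(1+v)\le1+(1+\delta-v)$, and $\av{(1+\delta-v)\phi^2}\le\delta$ because $H_0[\phi]<0$. Thus $W[X]\le\frac12+o(1)$, and by (\ref{ray})
\begin{equation}
\lambda_0^2\ge(2-o(1))\,e_0 .\label{low}
\end{equation}

For the opposite bound let $\varepsilon=\max|u|$. Kato's inequality gives $-\Delta|u|\le\delta|u|$, whence $|u|\le2\delta(-\Delta+\delta)^{-1}|u|$. The kernel of this resolvent has $L^2$ norm $C\delta^{-1/2}$, so $\varepsilon\le C\sqrt{\delta m}\le C\delta$. With $w=2+2\delta+\varepsilon$ we have
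\begin{align*}
L_J^-&\le{\rm diag}(H_J+w,\ M_J+\varepsilon),\\
L_J^+&\ge{\rm diag}(H_J-\varepsilon^{5/4},\ M_J-\varepsilon^{3/4}).
\end{align*}
By (\ref{W}) and the spectral theorem, $L_J^++\Lambda^2W\ge0$ provided that
\begin{align*}
t-\varepsilon^{5/4}+\Lambda^2/(t+w)&\ge0\quad\text{for }t\ge-e_J,\\
t-\varepsilon^{3/4}+4\Lambda^2/(t+\varepsilon)&\ge0\quad\text{for }t\ge0 .
\end{align*}
Take $\Lambda^2=(w+\varepsilon)(e_J+\varepsilon^{5/4})$, with $\varepsilon<1$. The first condition need only be checked for $t\le\varepsilon^{5/4}$, where it is clear. The left side of the second is at least $4\Lambda-\varepsilon-\varepsilon^{3/4}$, which is positive since $\Lambda\ge\varepsilon^{5/8}$. Hence every unstable eigenvalue with index $J$ satisfies
\begin{equation}
\lambda^2\le\Lambda^2=2e_J+o(\delta),\label{high}
\end{equation}
uniformly in $J$.

It remains to prove that
\begin{equation}
e_0-e_1\ge c\delta,\qquad c\le\delta|\ln\alpha|\le C .\label{gap}
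\end{equation}
Introduce $\rho=\sqrt\delta\,r$ and $V(\rho)=(v-1)/\delta$. By (\ref{mono}), $V(0)\to1$. The equation for $v$ at its maximum gives $\alpha\le\alpha\max v\le\varepsilon^2/2\le C\delta^2$. So $\Delta_\rho V=(\alpha v-u^2/2)/\delta^2$ is bounded, and $|V'|\le C\rho$. Along any sequence of solitons with $\alpha\to0$ we can therefore pass to a subsequence on which $V\to V_*$ locally uniformly, with $V_*(0)=1$. Then $u/u(0)$ converges to the regular solution $u_*$ of $\Delta u_*+V_*u_*=0$ with $u_*(0)=1$.

If the first zeros of $u$ have a finite limit point in the variable $\rho$, then $u_*$ has a zero. Otherwise $V_*\ge0$ by (\ref{mono}), since $v\ge1$ at a maximum of $|u|$ beyond the first zero. In either case the form of $-\Delta-V_*$ is negative on some compactly supported radial function. In the first case this is Sturm's theorem, and in the second it holds because every attractive well binds in the plane. Rescaling this function shows that $e_0/\delta$ cannot tend to zero. Thus $e_0\ge c_0\delta$ with $c_0>0$.

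If $e_1\le e_0/2$, the first part of (\ref{gap}) follows at once. Otherwise let $\phi_1$ be the normalised ground state of $H_1$, so that $\av{(v-1)\phi_1^2}\ge c_0\delta/2$. By (\ref{tail}) there is a fixed $\rho_0$ such that $V\le c_0/4$ for $\rho\ge\rho_0$. As $V\le1$, at least a fraction $c_0/4$ of $\av{\phi_1^2}$ lies in $\rho<\rho_0$. Therefore
\[
e_0-e_1\ge H_1[\phi_1]-H_0[\phi_1]=\av{\phi_1^2/r^2}\ge\frac{c_0\delta}{4\rho_0^2}.
\]

For the second part of (\ref{gap}), note that $v(1)=1+\delta V(\sqrt\delta)>1$. So (\ref{two}) and (\ref{small}) give $1\le C\delta|\ln\alpha|$. Conversely, $V$ falls from $1-o(1)$ to at most $1/4$ on $[0,\rho_0]$. Hence $-V'\ge c$ at some point of this interval, and that point is bounded away from the origin because $|V'|\le C\rho$. From $-rv'\le\mu/2$ we get $\mu(\rho_0/\sqrt\delta)\ge c\delta$. Since $s/\sqrt\delta\le C\alpha^{1/4}$, the left inequality in (\ref{two}) yields $\delta|\ln\alpha|\le C$. Equations (\ref{low})--(\ref{gap}) complete the proof of (C).

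The formula $\lambda_0^2\simeq2e_0$ has a simple interpretation. Near the cutoff the second harmonic is a broad pump of almost unit amplitude. It amplifies parametrically those modes of the induced waveguide $H_J$ which lie below the soliton's own mode $u$. The lowest of them has the largest gain, and it is nodeless and cylindrically symmetric.

We next show that the linear instability persists in the full propagation problem. For scalar equations this implication was proved in Ref.~\cite{GO}. Here it is enough to use Poincar\'e's series for an unstable manifold (see Ref.~\cite{CFL}). Write $\psi=(u,v)+y$ and regard $\mathsf H^2(\mathbb R^2;\mathbb C^2)$ as a real space. Equation (\ref{model}) becomes $\partial_\zeta y={\cal A}y+{\cal B}(y,y)$, where ${\cal B}$ is bilinear and bounded. The operator ${\cal A}$ is a bounded, relatively compact perturbation of a skew-adjoint operator. Its spectrum on $(0,\infty)$ therefore consists of isolated eigenvalues, and $\|(t-{\cal A})^{-1}\|\le1/(t-C)$ for $t>C$.

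By (A) there is a largest positive eigenvalue $\lambda$, with eigenvector $y_1$. The resolvents at $k\lambda$, $k\ge2$, are then uniformly bounded. Define
\[
y_k=(k\lambda-{\cal A})^{-1}\sum_{l=1}^{k-1}{\cal B}(y_l,y_{k-l}),\qquad k\ge2 .
\]
Comparison with the recursion for the Catalan numbers gives $\|y_k\|\le C^k$. So $y=\sum_{k\ge1}e^{k\lambda\zeta}y_k$ converges for large negative $\zeta$ and is an exact solution, which tends to zero as $\zeta\to-\infty$. At some $\zeta_0$ its derivative is nonzero, so $\psi(\zeta_0)$ is not a stationary state. The translates of $(e^{i\vartheta}u,e^{2i\vartheta}v)$, $\vartheta\in\mathbb R$, are stationary and form a closed set in $L^2$. Thus $\psi(\zeta_0)$ is at a positive distance from them. Taking $\psi(\zeta)$ with $\zeta\to-\infty$ as initial data proves (B).

We consider finally solitons with many rings, and prove (\ref{Nn}). Let $r_1<\dots<r_n$ be the zeros of $u$, with $r_0=0$ and $r_{n+1}=\infty$. Let $f$ equal $u$ on $(r_k,r_{k+1})$ and zero elsewhere, and let $\nu_k$ be the contribution of this interval to $\nu$. With $\xi=\av{f'^2}$ and $\eta=\av{f^2}$, the equation for $u$ gives
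\[
(\xi+\eta)^2=\av{vf^2}^2\le\nu_k\av{f^4}.
\]
For $k\ge1$ we have $f^2\le\int|ff'|\,dr\le\sqrt{\xi\eta}/r_k$. Since $\xi^{1/2}\eta^{3/2}\le(\xi+\eta)^2/3$, this gives $\nu_k\ge3r_k$. So at most $\sqrt\nu/3$ zeros exceed $\sqrt\nu$.

For $k<n$ we have $f^2\le\xi\ln(r_{k+1}/r)\le\frac32\xi\,[(r_{k+1}/r)^{2/3}-1]$. Integration gives $\av{f^4}\le\frac98\xi^2d_k^3$, where $d_k=r_{k+1}^{2/3}-r_k^{2/3}$. Hence $1\le(\frac98\nu_k)^{1/4}d_k^{3/4}$. Summing over the intervals with $r_{k+1}\le\sqrt\nu$ and using H\"older's inequality, we find that there are at most $(9/8)^{1/4}\sqrt\nu$ of them.

Together these counts give $n^2\le2\nu$, and so $\alpha n^2\le Z$. On the other hand, (\ref{up}) with $J=N+1$ and $\omega=1$ gives $Z\le\frac92(\alpha+4)[(N+1)^2+3]$. This proves (\ref{Nn}). At fixed $\alpha$ the band of unstable indices in (A) thus widens at least linearly with $n$.

In summary, no peak-and-ring soliton of a bulk quadratic medium is stable, whatever the mismatch and the number of rings. The highest unstable azimuthal index is always at least one and carries a real eigenvalue. Near the cutoff the symmetry-breaking instability survives, but a symmetry-preserving one is faster, with a growth rate in $z$ of order $\kappa|\ln\alpha|^{-1/2}$. This logarithmic law is consistent with the steep fall of the growth rates at the existence boundary reported in Ref.~\cite{SF}. Our proofs concern the onset of the instabilities and their competition. They give no numerical value for $\alpha_n$, and the later formation of daughter solitons or of a single oscillating filament remains known only from simulations \cite{SF}.

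\begin{thebibliography}{99}

\bibitem{Karamzin}
Y.N. Karamzin and A.P. Sukhorukov, JETP Lett. {\bf 20}, 339 (1974).

\bibitem{Review}
A.V. Buryak, P. Di Trapani, D.V. Skryabin, and S. Trillo, Phys. Rep. {\bf 370}, 63 (2002).

\bibitem{VK}
N.G. Vakhitov and A.A. Kolokolov, Radiophys. Quantum Electron. {\bf 16}, 783 (1973).

\bibitem{PBK}
D.E. Pelinovsky, A.V. Buryak, and Y.S. Kivshar, Phys. Rev. Lett. {\bf 75}, 591 (1995).

\bibitem{ZZS}
L. Zhao, F. Zhao, and J. Shi, Calc. Var. Partial Differ. Equ. {\bf 54}, 2657 (2015).

\bibitem{ChenWang}
R. Chen and J. Wang, arXiv:2612.05010 (2026).

\bibitem{He}
H. He, M.J. Werner, and P.D. Drummond, Phys. Rev. E {\bf 54}, 896 (1996).

\bibitem{SF}
D.V. Skryabin and W.J. Firth, Phys. Rev. E {\bf 58}, R1252 (1998); arXiv:patt-sol/9906007.

\bibitem{Yew}
A.C. Yew, Indiana Univ. Math. J. {\bf 49}, 1079 (2000); A.C. Yew, B. Sandstede, and C.K.R.T. Jones, Phys. Rev. E {\bf 61}, 5886 (2000).

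\bibitem{GJ}
M. Grillakis, Commun. Pure Appl. Math. {\bf 41}, 747 (1988); C.K.R.T. Jones, J. Differ. Equ. {\bf 71}, 34 (1988).

\bibitem{Mizumachi}
T. Mizumachi, arXiv:math/0605032 (2006).

\bibitem{Nikolov}
N.I. Nikolov, D. Neshev, O. Bang, and W.Z. Kr\'olikowski, Phys. Rev. E {\bf 68}, 036614 (2003).

\bibitem{Keller}
J.B. Keller, J. Math. Phys. {\bf 2}, 262 (1961).

\bibitem{Strauss}
W.A. Strauss, Commun. Math. Phys. {\bf 55}, 149 (1977).

\bibitem{GO}
V. Georgiev and M. Ohta, J. Math. Soc. Japan {\bf 64}, 533 (2012).

\bibitem{CFL}
X. Cabr\'e, E. Fontich, and R. de la Llave, Indiana Univ. Math. J. {\bf 52}, 283 (2003).

\end{thebibliography}
\end{document}
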